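\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pl}{Pl}
\newcommand{\FF}{\mathbb F}

\title[Conjugacy action and tensor squares]{Conjugacy action and tensor squares of large characters of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite simple classical group of dimension $n$ over $\FF_q$. We prove that, outside a set of irreducible characters of Plancherel measure at most $q^{-m^2}$, every product $\chi\psi$ contains every irreducible character of degree at least $q^{Cmn}$, with asymptotically the expected multiplicity. Here $m\geq1$ is arbitrary and $C$ is an absolute constant. The same holds for the permutation character on any conjugacy class whose elements have no eigenspace of dimension greater than $m$. Both statements are best possible apart from the value of $C$. As a consequence, in large rank a product of any three irreducible characters of degree at least $|G|^{1/2-\delta_0}$ contains all irreducible characters, where $\delta_0>0$ is absolute.
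\end{abstract}

\maketitle

\section{Introduction}

Heide, Saxl, Tiep and Zalesski \cite{HSTZ} found two representations of a finite simple group of Lie type that contain all of its irreducible representations, apart from one exception in certain unitary groups. One is the tensor square of the Steinberg representation. The other is the permutation representation on a well-chosen semisimple class. They also asked about multiplicities, and about the reason the two problems have the same answer.

This paper asks how much depends on those two choices. We show that in a classical group an arbitrary large character, or an arbitrary class with small eigenspaces, does the same job for all constituents above a threshold. We find the order of magnitude of the logarithm of this threshold, and we obtain the multiplicities above it. The results are uniform in the rank and in the field, and hold in every defining characteristic.

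Throughout, $G$ is a finite simple classical group whose natural module has dimension $n$ over $\FF_q$, or over $\FF_{q^2}$ in the unitary case. The Plancherel measure of $E\subseteq\Irr(G)$ is $\Pl(E)=\sum_{\chi\in E}\chi(1)^2/|G|$.

\begin{thm}\label{main1}
There is an absolute constant $C$ with the following property. For every $G$ and every integer $m\geq1$ there is a set $E_m\subseteq\Irr(G)$ with $\Pl(E_m)\leq q^{-m^2}$ such that, whenever $\chi,\psi\in\Irr(G)\setminus E_m$ and $\theta\in\Irr(G)$ has degree at least $q^{Cmn}$,
$$[\chi\psi,\theta]=(1+\eta)\frac{\chi(1)\psi(1)\theta(1)}{|G|}\qquad\text{with }|\eta|\leq q^{-m}.$$
In particular, $\theta$ is a constituent of $\chi\psi$. Moreover, $\chi\psi\theta$ contains every irreducible character of $G$.
\end{thm}

The least degree of a non-trivial character of $G$ is roughly $q^{n/2}$ or $q^n$, and the largest is $q^{\Theta(n^2)}$. So the case $m=1$ says that the square of a typical character contains everything down to a bounded power of the minimal degree.

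The conjugation action obeys the same law, with $m$ now a geometric parameter. By the eigenspaces of $x\in G$ we mean those of a preimage of $x$ on the natural module, over the algebraic closure.

\begin{thm}\label{main2}
Suppose that every eigenspace of $x\in G$ has dimension at most $m$, and let $H=C_G(x)$. If $\theta\in\Irr(G)$ has degree at least $q^{Cmn}$, then for every $\tau\in\Irr(H)$,
$$[\Ind_H^G(\tau),\theta]=(1+\eta)\frac{\tau(1)\theta(1)}{|H|}\qquad\text{with }|\eta|\leq q^{-m}.$$
In particular, $\theta$ occurs in the conjugation action of $G$ on the class $x^G$.
\end{thm}

A character whose own Plancherel measure exceeds $q^{-m^2}$ cannot lie in $E_m$. Theorem \ref{main1} therefore gives statements with no exceptional set.

\begin{cor}\label{deg}
Let $\chi,\psi\in\Irr(G)$ satisfy $\chi(1)\psi(1)\geq|G|^{1-\delta}$. Then $\chi\psi$ contains every irreducible character of degree at least $|G|^{12C(\sqrt\delta+1/n)}$.
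\end{cor}

\begin{cor}\label{cube}
There are absolute constants $\delta_0>0$ and $n_0$ such that, if $n\geq n_0$, then the product of any three irreducible characters of $G$ of degree at least $|G|^{1/2-\delta_0}$ contains every irreducible character of $G$.
\end{cor}

The dependence on $m$ cannot be improved.

\begin{prop}\label{sharp}
Let $2\leq m<n$ and $G=SL_n(q)$, where $(n,q-1)=1$ and $q>2^{n+1}n!$. Put $D=q^{(m-1)(n-m+1)}$.

{\rm (i)} There is $x\in G$, with all eigenspaces of dimension at most $m$, such that $\Ind_{C_G(x)}^G(1)$ misses an irreducible character of degree at least $D$.

{\rm (ii)} There is a set $B\subseteq\Irr(G)$, closed under complex conjugation, with $\Pl(B)>2q^{-m^2}$, such that for each $\chi\in B$ we have $\chi(1)^2>|G|q^{-m^2-n}$, and $\chi\bar\chi$ misses an irreducible character of degree at least $D$.
\end{prop}

Thus Theorems \ref{main1} and \ref{main2} fail for every $C<1$. Taking $m$ to be a small fixed proportion of $n$ shows that $\sqrt\delta$ has the correct order in Corollary \ref{deg}. It also shows that three factors are needed in Corollary \ref{cube}.

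Theorem \ref{main1} rests on the following estimate, in which the exponent $1/2$ is essential. The support $\supp(g)$ of $g\in G$ is the codimension of its largest eigenspace.

\begin{thm}\label{sqrt}
Let $m\geq1$, and let $E_m$ be the set of $\chi\in\Irr(G)$ for which the inequality
$$\frac{|\chi(g)|}{\chi(1)}\leq\frac{q^{100m\supp(g)}}{|g^G|^{1/2}}$$
fails for at least one $g\in G$. Then $\Pl(E_m)\leq q^{-m^2}$.
\end{thm}

We comment on earlier work. Covering $\Irr(G)$ by long products of characters, and growth under tensor products, were studied by Liebeck, Shalev and Tiep \cite{LiST}, by Larsen, Shalev and Tiep \cite{LST}, and by Larsen and Tiep \cite{LT}. The bound of \cite{LT}, which we use, applies to every character but has a small unspecified exponent. It therefore controls products of boundedly many factors, and not products of two or three. For $GL_n(q)$, Letellier \cite{Le} described the multiplicities for generic tuples of characters in terms of quivers, and Monteiro and Stasinski \cite{MS} proved a tensor square theorem. The dual question, on products of arbitrary large classes, is treated for $PSL_n(2)$ by Sheinfeld \cite{Sh}.

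The device of passing from an element of small support to a random product of its conjugates comes from \cite{LT}. Reading Plancherel moments of character ratios as return probabilities is standard. We add the observation that Scott's inequality \cite{Sc} gives the exact leading term in the exponent of these probabilities.

\begin{remar}
Our results fall short of describing all characters whose square contains $\Irr(G)$. They say nothing about constituents of degree below $q^{Cn}$, and they are empty when $n$ is small. In particular they do not contain the theorems of \cite{HSTZ}. We do not determine the best value of $C$. Nor do we settle the characteristic $2$ strengthening \cite{BBS} of Saxl's conjecture for symmetric groups; the ordinary conjecture is proved in \cite{OAI}.
\end{remar}

Section 2 collects the quoted results and some counting. Theorem \ref{sqrt} is proved in Section 3, and Theorem \ref{main2} in Section 4. Section 5 deals with tensor products and with Proposition \ref{sharp}.

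\medskip
\noindent{\bf Notation.} Write $G=L/Z(L)$, where $L$ is $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega^\epsilon_n(q)$, with $q$ odd in the odd-dimensional orthogonal case. The natural module is $V=\FF^n$, and $Q=|\FF|$. Let $I$ be the full isometry group of $V$, with $I=GL(V)$ in the linear case. Then $L$ is normal in $I$, and
$$|I:L|\leq q^2,\qquad |Z(L)|\leq q^2,\qquad q^{n^2/8}\leq|G|\leq q^{n^2}.$$
Set $\kappa=2$ for linear and unitary groups, and $\kappa=1$ otherwise. Thus $Q=q^\kappa$ whenever $V$ carries a form. The number of conjugacy classes of a group $X$ is $k(X)$.

\section{Preliminaries}

We use three results from the literature. The first is due to Larsen and Tiep \cite[Theorem 5.5]{LT}.

\begin{thm}\label{LT}
There is an absolute constant $\sigma>0$ such that, for $n\geq3$, $\theta\in\Irr(L)$ and $g\in L$,
$$|\theta(g)|/\theta(1)\leq\theta(1)^{-\sigma\supp(g)/n}.$$
\end{thm}

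We may assume that $\sigma\leq1$, and we put $C=264/\sigma$. If $G$ has an irreducible character of degree at least $q^{Cmn}$, then $n\geq2Cm\geq3$. For any such character $\theta$, Theorem \ref{LT} gives
\begin{equation}\label{theta}
|\theta(g)|/\theta(1)\leq q^{-264m\supp(g)}\qquad(g\in G).
\end{equation}

The second result is Scott's inequality \cite[Theorem 1]{Sc}.

\begin{thm}\label{scott}
Let $y_1,\dots,y_t\in GL(V)$ satisfy $y_1\cdots y_t=1$. Put $W=\sum_i\im(y_i-1)$ and $K=\bigcap_i\Ker(y_i-1)$. Then
$$\dim W+\dim V/K\leq\sum_i\rk(y_i-1).$$
\end{thm}

The third is contained in the bounds of Fulman and Guralnick \cite[Section 3]{FG}. The full linear, unitary, symplectic or orthogonal group in dimension $d\geq1$ has at most $28q^d\leq q^{6d}$ conjugacy classes.

\medskip
Suppose that $g\in L$ has support $s<n/2$, and let $\lambda$ be the eigenvalue on its largest eigenspace. This eigenvalue is unique, so it lies in $\FF$. When there is a form, the eigenspace is too large to be totally isotropic, so the scalar $\lambda$ is an isometry. In all cases, therefore,
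\begin{equation}\label{split}
g=\lambda g_0,\qquad \lambda\cdot1,\ g_0\in I,\qquad\rk(g_0-1)=s.
\end{equation}
When there is a form, we also have $\Ker(y-1)=\im(y-1)^\perp$ for all $y\in I$.

\begin{lem}\label{size}
If $g\in L$ has support $s$ with $1\leq s\leq n/10$, then
$$q^{\kappa sn-9s^2}\leq|g^L|\leq q^{\kappa sn+2s^2}.$$
\end{lem}

\begin{proof}
For the upper bound we count all $y\in I$ with $\rk(y-1)=s$. In the linear case there are at most $q^{2sn}$. Otherwise $y$ is determined by $W=\im(y-1)$ and a linear map $V/W^\perp\to W$. This leaves at most $Q^{sn+s^2}$ possibilities.

For the lower bound, since $|I:L|\leq q^2$, it suffices to show that $|g_0^I|\geq q^{\kappa sn-7s^2}$.

In the linear case, write $g_0-1=\sum_{i=1}^s w_i\otimes f_i$ with independent $w_i\in V$ and independent $f_i\in V^*$. The group $GL(V)$ is transitive on the pairs of independent $s$-tuples with a given matrix $(f_i(w_j))$. There are at least $q^{(n-1)s}$ choices for the vectors, and then at least $q^{(n-s-1)s}$ for the functionals. Each operator arises from at most $|GL_s(q)|\leq q^{s^2}$ such pairs. Hence $|g_0^I|\geq q^{2sn-4s^2}$.

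Now suppose that there is a form. Let $w_1,\dots,w_s$ be a basis of $W=\im(g_0-1)$. We count the independent tuples $(v_1,\dots,v_s)$ for which $w_i\mapsto v_i$ is an isometry.

Given $v_1,\dots,v_{j-1}$, the inner products with these vectors confine $v_j$ to a coset $A$ of $U=\langle v_1,\dots,v_{j-1}\rangle^\perp$. In the unitary and orthogonal cases there is one more condition. It prescribes the value $N(v_j)\in\FF_q$ of the hermitian norm or of the quadratic form. The space $U$ contains a non-degenerate subspace of dimension at least $n-2s\geq8$, and hence a hyperbolic pair $e,f$. For $v\in A$ and $a,b\in\FF$,
$$N(v+bf+ae)=N(v+bf)+\mathrm{Tr}_{\FF/\FF_q}\bigl(a\,(e,v+bf)\bigr).$$
For all but one value of $b$, this is equidistributed in $\FF_q$ as $a$ varies. So the condition holds on a proportion at least $(1-Q^{-1})/q\geq q^{-2}$ of $A$.

In every case there are therefore at least $Q^{n-s}q^{-2}-Q^s\geq Q^{n-s}q^{-3}$ choices for $v_j$. An $s$-space has at most $Q^{s^2}$ bases. By Witt's theorem, the $I$-orbit of $W$ has size at least $Q^{sn-2s^2}q^{-3s}\geq q^{\kappa sn-7s^2}$. As $C_I(g_0)$ stabilizes $W$, the lemma follows.
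\end{proof}

\begin{lem}\label{number}
For every $s\geq1$, the group $G$ has at most $q^{62s}$ conjugacy classes of support $s$.
\end{lem}

\begin{proof}
It suffices to count classes of $L$. If $s>n/10$, then
$$k(L)\leq|I:L|\,k(I)\leq q^{6n+2}\leq q^{62s}.$$

Let $s\leq n/10$, and use \eqref{split}. There is a $g_0$-invariant decomposition $V=V_0\oplus V_1$ with $\dim V_0\leq2s$ and $g_0$ trivial on $V_1$. When there is a form, take a non-degenerate $V_0\supseteq\im(g_0-1)$ and $V_1=V_0^\perp$. In the linear case, let $V_0$ be the sum of $\im(g_0-1)$ and a complement to $\Ker(g_0-1)$, and choose $V_1$ inside $\Ker(g_0-1)$.

Up to the action of $I$ there are at most $4s$ such decompositions. For each of them there are at most $q^{12s}$ choices for the class of $g_0$ on $V_0$. There are at most $q^2$ choices for $\lambda$, and an $I$-class in $L$ splits into at most $q^2$ classes of $L$. The total is at most $q^{18s}$.
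\end{proof}

\section{Square-root cancellation}

For $g\in G$ define a function on $\Irr(G)$ by
$$X_g(\chi)=|g^G|\,\frac{|\chi(g)|^2}{\chi(1)^2}.$$
Let $\mathbf E$ denote expectation with respect to Plancherel measure. The character of the conjugation action of $G$ on itself is $\sum_\chi\chi\bar\chi$, and its value at $g$ is $|C_G(g)|$. This says precisely that
\begin{equation}\label{mean}
\mathbf E(X_g)=1.
\end{equation}
To pass from this average to individual characters we need higher moments. The point of the next bound is that it does not involve $n$.

\begin{prop}\label{moment}
If $g\in G$ has support $s$ with $1\leq s\leq n/10$, then for every integer $b\geq1$,
$$\mathbf E(X_g^b)\leq q^{30b^2s^2}.$$
\end{prop}

\begin{proof}
We use the same letter for a preimage of $g$ in $L$. Let $x_1,\dots,x_{2b}$ be independent uniformly distributed elements of $g^L$. Let $P$ be the probability that
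$$x_1\cdots x_b\,x_{b+1}^{-1}\cdots x_{2b}^{-1}=1.$$
By the Frobenius formula,
$$|L|\,P=\sum_{\chi\in\Irr(L)}\chi(1)^2\left|\frac{\chi(g)}{\chi(1)}\right|^{2b}.$$
All terms are non-negative. Keeping only the characters of $G$, we obtain
\begin{equation}\label{frob}
\mathbf E(X_g^b)\leq|Z(L)|\,|g^L|^b\,P.
\end{equation}

The scalars from \eqref{split} cancel in the product. Hence $P\leq M/|g^L|^{2b}$, where $M$ is the number of tuples $(y_1,\dots,y_{2b})$ in $I$ with product $1$ and with $\rk(y_i-1)=s$ for all $i$. For such a tuple, Theorem \ref{scott} gives
$$\dim W+\dim V/K\leq2bs.$$
Each $y_i-1$ is a linear map $V/K\to W$ of rank $s$. Once $W$ and $K$ are fixed, there are therefore at most $Q^{2bs^2}$ choices for each $y_i$, and at most $Q^{4b^2s^2}$ tuples.

In the linear case, the pair $(W,K)$ is determined by $d$ vectors and $2bs-d$ functionals, for some $d$ with $0\leq d\leq2bs$. So there are at most $(2bs+1)q^{2bsn}$ pairs. When there is a form, $K=W^\perp$ and so $\dim W\leq bs$. Then there are at most $Q^{bsn}$ pairs. In both cases,
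$$M\leq q^{\kappa bsn+8b^2s^2}.$$
By \eqref{frob} and Lemma \ref{size},
$$\mathbf E(X_g^b)\leq\frac{q^2M}{|g^L|^{b}}\leq q^{2+8b^2s^2+9bs^2}\leq q^{30b^2s^2},$$
as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sqrt}.}
A character $\chi$ lies in $E_m$ exactly when $X_g(\chi)>q^{200ms}$ for some $g\neq1$, where $s=\supp(g)\geq1$.

Suppose first that $m>n/10$. If $s>n/10$, then $|g^G|\leq q^{n^2}\leq q^{100ms}$. If $s\leq n/10$, then $|g^G|\leq q^{3sn}\leq q^{30ms}$ by Lemma \ref{size}. Since $X_g\leq|g^G|$, the set $E_m$ is empty.

Now let $m\leq n/10$. If $s\leq m$, choose $b=\lceil m/s\rceil$, so that $m\leq bs\leq2m$. Markov's inequality and Proposition \ref{moment} give
$$\Pl\{X_g>q^{200ms}\}\leq q^{30b^2s^2-200mbs}\leq q^{-80m^2}.$$
If $s>m$, then \eqref{mean} gives $\Pl\{X_g>q^{200ms}\}\leq q^{-200ms}$. We sum over conjugacy classes, using Lemma \ref{number}:
$$\Pl(E_m)\leq\sum_{s=1}^m q^{62s-80m^2}+\sum_{s>m}q^{62s-200ms}\leq q^{-17m^2}+q^{-138m^2}\leq q^{-m^2}.$$
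This proves the theorem. \qed

\section{The conjugation action and induced representations}

For conjugacy classes, the part of Theorem \ref{sqrt} is played by the following count. It too is independent of $n$.

\begin{lem}\label{cent}
Suppose that every eigenspace of $x\in G$ has dimension at most $m$. Then for each $s\geq1$, at most $q^{8ms}$ elements of $C_G(x)$ have support $s$.
\end{lem}

\begin{proof}
Lift $x$ to $L$, and regard $V$ as an $\FF[t]$-module with $t$ acting as $x$. By hypothesis $x$ has at most $m$ invariant factors. So both $V$ and $V^*$ are generated by $m$ elements. In particular $|C_G(x)|\leq|C_L(x)|\leq Q^{mn}$, which settles the case $s\geq n/2$.

Let $s<n/2$, and let $h\in L$ have support $s$ and map into $C_G(x)$. Then $hx=\zeta xh$ for some scalar $\zeta$. The matrix $(\zeta-1)xh=hx-xh$ has rank at most $2s<n$, so $\zeta=1$. Thus $h-\lambda$ is a module endomorphism of $V$ of rank $s$, for some $\lambda\in\FF$.

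The annihilator of its image is a submodule of codimension $s$ in $V^*$. This pulls back to a submodule of codimension $s$ in $\FF[t]^m$. Such a submodule is the row span of a matrix in Hermite normal form. The matrix is upper triangular, its diagonal entries are monic of degrees $d_1,\dots,d_m$ with sum $s$, and the other entries of column $i$ have degree less than $d_i$. So the number of possible images is at most
$$\binom{s+m-1}{s}Q^{ms}\leq Q^{2ms}.$$
Given its image, the endomorphism is determined by its values on $m$ generators, for which there are at most $Q^{ms}$ choices. There are at most $Q$ choices for $\lambda$. The total is at most $Q^{4ms}\leq q^{8ms}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
By Frobenius reciprocity, the multiplicity equals $|H|^{-1}\sum_{h\in H}\tau(h)\overline{\theta(h)}$. The identity contributes $\tau(1)\theta(1)/|H|$. By \eqref{theta} and Lemma \ref{cent}, the relative error satisfies
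$$|\eta|\leq\sum_{1\neq h\in H}\frac{|\theta(h)|}{\theta(1)}\leq\sum_{s\geq1}q^{8ms-264ms}\leq q^{-m},$$
as claimed. \qed

\section{Tensor products and tensor squares}

\noindent{\bf Proof of Theorem \ref{main1}.}
Take the set $E_m$ of Theorem \ref{sqrt}. If $\chi,\psi\notin E_m$ and $g$ has support $s$, then
$$|g^G|\,\frac{|\chi(g)\psi(g)|}{\chi(1)\psi(1)}\leq q^{200ms}.$$
Together with \eqref{theta} and Lemma \ref{number}, this gives
\begin{equation}\label{total}
\sum_{1\neq g\in G}\frac{|\chi(g)\psi(g)\theta(g)|}{\chi(1)\psi(1)\theta(1)}\leq\sum_{s\geq1}q^{62s+200ms-264ms}\leq\sum_{s\geq1}q^{-2ms}\leq q^{-m}.
\end{equation}
The formula for $[\chi\psi,\theta]$ follows on separating the term $g=1$ in the inner product.

For any $\varphi\in\Irr(G)$ we have $|\varphi(g)|\leq\varphi(1)$. Hence \eqref{total} also yields
$$[\chi\psi\theta,\varphi]\geq(1-q^{-m})\frac{\chi(1)\psi(1)\theta(1)\varphi(1)}{|G|}>0,$$
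which is the last assertion. \qed

\medskip
\noindent{\bf Proof of Corollaries \ref{deg} and \ref{cube}.}
Every irreducible character has degree at most $|G|^{1/2}$. So the hypothesis of Corollary \ref{deg} implies that each of $\chi$ and $\psi$ has Plancherel measure at least $|G|^{-2\delta}\geq q^{-2\delta n^2}$. Put $m=\lfloor n\sqrt{2\delta}\rfloor+1$. Then $m^2>2\delta n^2$, and so $\chi,\psi\notin E_m$. Also
$$q^{Cmn}\leq|G|^{8Cm/n}\leq|G|^{12C(\sqrt\delta+1/n)}.$$
Now Corollary \ref{deg} follows from Theorem \ref{main1}.

For Corollary \ref{cube}, choose $\delta_0$ and $n_0$ so that
$$12C\bigl(\sqrt{2\delta_0}+1/n_0\bigr)\leq\tfrac12-\delta_0.$$
Apply the preceding argument to the first two characters with $\delta=2\delta_0$. Then use the last assertion of Theorem \ref{main1}, with the third character as $\theta$. \qed

\medskip
Finally, one family of elements obstructs both problems below the threshold.

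\medskip
\noindent{\bf Proof of Proposition \ref{sharp}.}
Here $GL_n(q)$ is the direct product of $G$ and its centre. Its irreducible characters therefore remain irreducible on $G$. Two of them have the same restriction exactly when they differ by a linear character.

Put $r=m-1$. For a non-trivial character $\lambda$ of $\FF_q^\times$, let $\theta_\lambda$ be induced from the character $h\mapsto\lambda(\det h|_W)$ of the stabilizer of an $r$-space $W$. By \cite{Gr} it is irreducible, and its degree is at least $q^{r(n-r)}=D$.

Given a hyperplane $Y$, a vector $v\notin Y$ and $\mu\in\FF_q^\times$, let $h=h(Y,v,\mu)\in G$ act as $\mu$ on $Y$ and as $\mu^{1-n}$ on $\langle v\rangle$. If $W\subseteq Y$, then $h$ fixes $W$, and $\lambda(\det h|_W)=\lambda(\mu)^r$.

We use the following fact. A monomial representation has no non-zero invariant vector if every basis line is acted on non-trivially by its stabilizer.

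\smallskip
(i) Choose $x\in G$ diagonalizable over $\FF_q$, with one eigenspace $V_0$ of dimension $m$ and all others of dimension $1$. Let $V_1$ be the sum of the other eigenspaces. For any $r$-space $W$ we have $V_1+W\neq V$. So we may choose a hyperplane $Y\supseteq V_1+W$ and a vector $v\in V_0\setminus Y$. All the elements $h(Y,v,\mu)$ then commute with $x$. Consequently $\theta_\lambda$ has no $C_G(x)$-invariant vector when $\lambda^r\neq1$. Such a $\lambda$ exists because $q-1>r$.

\smallskip
(ii) Consider flags $F$ of the form $F_0\subset F_1\subset\dots\subset F_{n-m}=V$ with $\dim F_j=m+j$, and set $F_{-1}=0$. Let $\tau_0=1,\tau_1,\dots,\tau_{n-m}$ be distinct characters of $\FF_q^\times$. Let $\chi_\tau$ be induced from the character
$$h\longmapsto\prod_j\tau_j(\det h|_{F_j/F_{j-1}})$$
of a flag stabilizer. By \cite{Gr} the $\chi_\tau$ are irreducible, and distinct sets $\{\tau_1,\dots,\tau_{n-m}\}$ give distinct characters of $G$. Let $B$ be the set of these characters. It is closed under complex conjugation.

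We have $\chi_\tau(1)^2\geq q^{n^2-m^2-(n-m)}$ and $|G|<q^{n^2-1}$. This proves the degree bound in (ii), and it also gives
$$\Pl(B)>\binom{q-2}{n-m}q^{1-m^2-(n-m)}\geq\frac{q^{1-m^2}}{2^nn!}>2q^{-m^2}.$$

If $v\in F_j$ and $F_{j-1}\subseteq Y$, then $h(Y,v,\mu)$ fixes $F$. It acts on the corresponding basis line of $\chi_\tau$ by $\omega(\mu)\tau_j(\mu)^{-n}$, where $\omega=\tau_1\cdots\tau_{n-m}$.

The character $\chi_\tau\bar\chi_\tau\bar\theta_\lambda$ is monomial, with basis lines indexed by triples $(F,F',W)$. For each triple there are an index $j$ and a vector
$$v\in F_0\cap F'_j,\qquad v\notin F'_{j-1}+W.$$
Indeed, otherwise the image of $F_0\cap F'_j$ in $F'_j/F'_{j-1}$ would lie in the image of $W\cap F'_j$ for every $j$. Adding dimensions would then give $m\leq r$, which is false.

Choose a hyperplane $Y\supseteq F'_{j-1}+W$ with $v\notin Y$. Then $h(Y,v,\mu)$ fixes the triple, and it acts on the corresponding line by $\tau_j(\mu)^n\lambda(\mu)^{-r}$.

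At most $r(n-m+1)<q-1$ characters $\lambda$ satisfy $\lambda^r=\tau_j^n$ for some $j$. Any other $\lambda$ is non-trivial, since $\tau_0=1$, and it satisfies $[\chi_\tau\bar\chi_\tau,\theta_\lambda]=0$. \qed

\end{document}
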